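\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FG}{\mathcal{G}}
\newcommand{\FIN}{\mathcal{FIN}}
\newcommand{\OF}{\mathcal{O}_\mathcal{F}}
\newcommand{\G}{\Gamma}
\newcommand{\GG}{G\rtimes\G}
\newcommand{\cld}{\mathsf{cd}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Inassaridze and Bredon dimensions]{An elementary comparison of Inassaridze and Bredon dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
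Grant, Li, Meir and Patchkoria proved that there are groups with operators whose Inassaridze and Bredon dimensions are $1$ and $\infty$, or $3n$ and $4n$ for any $n\ge1$. We give a short self-contained proof, which obtains both cases from one graph of groups with three vertices. A small variation realises every pair of values $1\le a\le b\le\infty$ with a finite group of operators. We also shorten the proof of their Stallings--Swan type theorem for the Inassaridze dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\G$ be a discrete group and let $G$ be a \emph{$\G$-group}, that is, a discrete group together with a homomorphism $\G\to\operatorname{Aut}(G)$. Write $\FG$ for the family of those subgroups of $\GG$ which can be conjugated into $\G$. We are concerned with two invariants of $G$. The \emph{Inassaridze dimension} $\cld([\GG:\G])$ comes from the Adamson cohomology of the pair $(\GG,\G)$ \cite{Adamson,In1}, and the \emph{Bredon dimension} $\cld_\FG(\GG)$ comes from Bredon cohomology with respect to $\FG$ \cite{GMP}. The first never exceeds the second. The conjecture of Inassaridze \cite[\S8]{In2} that they can differ was settled by Grant, Li, Meir and Patchkoria, and the aim of this note is to give a simpler proof of their theorem.

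\begin{thm}[{\cite[Theorem 1.1]{GLMP}}]\label{thm:main}
Each of the following holds for some finite group $\G$ and some $\G$-group $G$:
\begin{enumerate}[(a)]
\item $\cld([\GG:\G])=1$ and $\cld_\FG(\GG)=\infty$;
\item $\cld([\GG:\G])=3n$ and $\cld_\FG(\GG)=4n$, where $n\ge1$ is arbitrary.
\end{enumerate}
\end{thm}

The only earlier proof that we know is the one in \cite{GLMP}. It uses Bestvina--Brady groups and a theorem of Leary and Nucinkis \cite{LN} on the finite subgroups of their extensions. Part (a) passes through non-abelian cohomology, the structure theorem for virtually free groups and the existence of invariant spanning trees. Part (b) rests on examples of Mart\'inez-P\'erez \cite{MP} and Degrijse--Petrosyan \cite{DP} for the family $\FIN$ of finite subgroups, and on the theorem of Mart\'inez-P\'erez and Nucinkis \cite{MPN} which identifies the $\FIN$-relative dimension with the virtual cohomological dimension.

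None of these results is needed here; we use only Bass--Serre theory and basic homological algebra. The point is that the two dimensions can be supplied by two unrelated subgroups. We build $\GG$ from $\G$, a second copy of $\G$, and a free factor $A$. The Inassaridze dimension is then $\cld(A)$, while the Bredon dimension also sees the second copy of $\G$ (Proposition \ref{prop:glue}). For (a) we take $\G=C_6$ and $A=\Z$, and for (b) we take $\G=(A_5)^{2n}$ and $A=\Z^{3n}$. In the examples given for (b) in \cite{GLMP} the group $\G$ happens to be cyclic and $\FG=\FIN$. Ours do not share these features, so we do not reprove the results of \cite{MP,DP}.

With a few more lines the construction gives a stronger statement.

\begin{thm}\label{thm:all}
Whenever $1\le a\le b\le\infty$, there are a finite group $\G$ and a $\G$-group $G$ with $\cld([\GG:\G])=a$ and $\cld_\FG(\GG)=b$. If $a=1$, then $G$ can be taken to be free of finite rank.
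\end{thm}

The separate ingredients are known, although we include their proofs. The Mayer--Vietoris sequence of a tree in Bredon cohomology is in \cite[Remark 4.2]{MP1} and \cite[Corollary 4.7]{DPT}, and S\'anchez Salda\~na \cite{SS} used it to pass a gap between cohomological and geometric dimension from a vertex group to a graph of groups. The use of coprime indices, of $C_6$, and of the Floyd--Richardson complex \cite{FR,Adem} for $A_5$ is taken from \cite[Corollary 4.2, Examples 4.10 and 4.11]{GLMP}. Those two examples are the closest precursors of our construction: they can be viewed as infinite chains of copies of $\G$, of which we keep two. Detecting the Bredon dimension of a product by cohomology relative to a singular set is a method used by Leary and Petrosyan \cite{LP}.

Theorems \ref{thm:main} and \ref{thm:all} are proved in Sections \ref{sec:rel}--\ref{sec:comp}. The original proof of Theorem \ref{thm:main}(a) relies on the following characterisation. We make no use of it, but it is of independent interest, and in Section \ref{sec:SS} we shorten its proof as well.

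\begin{thm}[{\cite[Theorem 1.2]{GLMP}}]\label{thm:SS}
For $\G$ finite, a $\G$-group $G$ satisfies $\cld([\GG:\G])\le1$ if and only if, for each subgroup $P\le\G$ of prime power order, $G$ is free on a basis permuted by $P$.
\end{thm}

\section{Relative group cohomology}\label{sec:rel}

This section collects standard material. Let $\F$ be a \emph{family} of subgroups of a group $K$, so $\F$ is non-empty and contains all subconjugates of its members. Fix a $K$-set $\Delta$ which \emph{generates} $\F$, in the sense that $\Delta^H\ne\emptyset$ exactly when $H\in\F$. One choice is $\coprod_{H\in\F}K/H$.

\subsection{Adamson cohomology}
Give $\Z(\Delta^{\bullet+1})$ the usual simplicial boundary and augmentation. Its terms are sums of modules induced from members of $\F$, and for $x\in\Delta^H$ the map
\begin{equation}\label{eq:cone}
(x_0,\dots,x_i)\mapsto(x,x_0,\dots,x_i)
\end{equation}
is an $H$-equivariant contraction. It is therefore a $(K,\F)$-projective resolution of $\Z$ in the sense of relative homological algebra \cite{Hoch,Nuc}, and the \emph{Adamson cohomology} with coefficients in a $K$-module $M$ is
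\[
\F H^*(K;M)=H^*\big(\Hom_K(\Z(\Delta^{\bullet+1}),M)\big).
\]
The \emph{Adamson dimension} $\F\cld(K)$ is the supremum of the degrees in which this is non-zero for some $M$. When $\Delta=K/L$ it is written $\cld([K:L])$.

\subsection{Bredon cohomology}
Let $\OF(K)$ be the category of orbits $K/H$ with $H\in\F$ and $K$-maps. Its modules are the contravariant functors to abelian groups. A $K$-set $S$ gives a module $\ul\Z S\colon K/H\mapsto\Z(S^H)$, and the free modules are those for which $S$ has isotropy in $\F$. For such $S$, the group $\Hom(\ul\Z S,\ul M)$ is a product with one factor $\ul M(K/H)$ for each orbit $K/H$ of $S$. The \emph{Bredon cohomology} is $H^*_\F(K;\ul M)=\Ext^*_{\OF(K)}(\ul\Z,\ul M)$, where $\ul\Z$ is the constant module, and the \emph{Bredon dimension} $\cld_\F(K)$ is the projective dimension of $\ul\Z$.

By \eqref{eq:cone}, the complex $\ul\Z(\Delta^{\bullet+1})$ is a free resolution of $\ul\Z$. Comparing cochains, we see that $\F H^*(K;M)$ is Bredon cohomology with coefficients in the \emph{fixed-point module} $K/H\mapsto M^H$. Both dimensions are zero if $K\in\F$, and both equal $\cld(K)$ if $\F=\{1\}$.

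\subsection{Estimates of dimension}
For $P\le K$, let $\F\cap P$ consist of the members of $\F$ contained in $P$. This family is generated by $\Delta$ viewed as a $P$-set.

\begin{lem}\label{lem:tree}
Let $d(P)$ denote $(\F\cap P)\cld(P)$ for all $P\le K$, or else $\cld_{\F\cap P}(P)$ for all $P\le K$.
\begin{enumerate}[(i)]
\item We have $d(P)\le d(K)$.
\item If $K$ acts without inversion on a tree $T$ and each member of $\F$ fixes a vertex, then $d(K)\le\sup\{d(K_v),\,d(K_e)+1\}$, where $v$ and $e$ range over the vertices and edges of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the Adamson case, use the isomorphism
\[
\Hom_P(\Z(\Delta^{\bullet+1}),N)\cong\Hom_K(\Z(\Delta^{\bullet+1}),\operatorname{coind}_P^KN).
\]
In the Bredon case, the functor given by $(\res\ul M)(P/H)=\ul M(K/H)$ is exact and sends $\ul\Z S$ to $\ul\Z S$, so it preserves projective resolutions of $\ul\Z$.

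(ii) The complex $\ul\Z(K/P\times\Delta^{\bullet+1})\cong\ul\Z(K\times_P\Delta^{\bullet+1})$ is a free resolution of $\ul\Z(K/P)$, whence $\Ext^*_{\OF(K)}(\ul\Z(K/P),\ul M)\cong H^*_{\F\cap P}(P;\res\ul M)$. Let $V$ and $E$ be the sets of vertices and edges of $T$. As $T^H$ is a tree for each $H\in\F$, the sequence $0\to\ul\Z E\to\ul\Z V\to\ul\Z\to0$ is exact. Applying $\Ext$ gives exact sequences
\[
\prod_{e\in E/K}H^{i-1}_{\F\cap K_e}(K_e;\res\ul M)\to H^i_\F(K;\ul M)\to\prod_{v\in V/K}H^i_{\F\cap K_v}(K_v;\res\ul M).
\]
This proves both cases, since fixed-point modules restrict to fixed-point modules.
\end{proof}

\begin{lem}\label{lem:coprime}
If $K$ is finite and $\F$ contains its Sylow subgroups, then $\F\cld(K)=0$.
\end{lem}

\begin{proof}
Take $\Delta=\coprod_{H\in\F}K/H$. Its orbit sizes have greatest common divisor $1$, so some integral combination $x\in\Z\Delta$ of the orbit sums has augmentation $1$. For this $x$, formula \eqref{eq:cone}, extended linearly, is a $K$-equivariant contraction.
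\end{proof}

\section{Equivariant group cohomology}\label{sec:equiv}

We now turn a family of subgroups of a finite group $\G$ into a $\G$-group. For graphs of groups and their trees we refer to \cite[I.\S5]{Serre}.

\begin{prop}\label{prop:glue}
Let $\G$ be a finite group, $\F$ a family of subgroups of $\G$ containing the Sylow subgroups, and $A$ a non-trivial group. Then there is a $\G$-group $G$ with
\[
\cld([\GG:\G])=\cld(A)\qquad\text{and}\qquad\cld_\FG(\GG)=\max\{\cld(A),\cld_\F(\G)\}.
\]
\end{prop}

\begin{proof}
Form a graph of groups with three vertices, carrying $\G$, a copy $\G'$ of $\G$, and $A$. Join $\G$ to $A$ by one edge with trivial group. Join $\G$ to $\G'$ by one edge for each $H\in\F$, with group $H$ included in the evident way at both ends. Let $K$ be the fundamental group and $T$ the Bass--Serre tree. There is a retraction $K\to\G$ which identifies $\G'$ with $\G$ and kills $A$ and the stable letters. If $G$ is its kernel, then $K=\GG$.

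The family $\FG$ consists of the subgroups which fix a vertex of type $\G$ in $T$. Every edge has an endpoint of this type, so all edge stabilisers lie in $\FG$. Conversely, let $v$ be a vertex of another type. If $H\in\FG$ fixes $v$, then it fixes the path from $v$ to some vertex of type $\G$, and hence an edge at $v$. Therefore
\[
\FG\cap\G'=\F\qquad\text{and}\qquad\FG\cap A=\{1\}.
\]
Let $d$ be either of the two dimensions with respect to $\FG$. It vanishes on $\G$ and on the edge stabilisers, and $d(A)=\cld(A)\ge1$. The two parts of Lemma \ref{lem:tree} now give
\begin{equation}\label{eq:max}
d(K)=\max\{\cld(A),d(\G')\}.
\end{equation}
In the Bredon case $d(\G')=\cld_\F(\G)$, and in the Adamson case $d(\G')=0$ by Lemma \ref{lem:coprime}.
\end{proof}

\section{Comparison of the two dimensions}\label{sec:comp}

It remains to compute $\cld_\F(\G)$ for suitable finite groups.

\begin{lem}\label{lem:C6}
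If $\F$ is the family of proper subgroups of $C_6$, then $\cld_\F(C_6)=\infty$.
\end{lem}

\begin{proof}
Evaluation at $C_6/C_3$ is an exact functor to modules over $C_6/C_3\cong C_2$. It sends a free module $\ul\Z S$ to $\Z(S^{C_3})$, which is free over $\Z C_2$ because $S^{C_6}=\emptyset$. Hence $\cld_\F(C_6)\ge\cld(C_2)=\infty$.
\end{proof}

Next we recall the complex of Floyd and Richardson \cite{FR}. Let $A_5$ act on the complete graph with vertices $0,1,2,3,4$. The orbit of the circuit $01234$ consists of the six circuits $0abcd$, where $abcd$ is an even permutation of $1234$, taken up to reversal. Fill each of them with a pentagon, and let $X$ be the barycentric subdivision of the resulting $2$-complex.

A vertex, an edge and a pentagon of the unsubdivided complex have stabilisers $A_4$, $S_3$ and the dihedral group of order $10$, so all isotropy groups of $X$ are soluble. The stabiliser of a pentagon permutes its ten triangles simply transitively, so the triangles of $X$ form a single free orbit. No other cell of $X$ is free: an edge inside a pentagon is fixed by a reflection, and an edge in the original graph is fixed by a $3$-cycle.

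\begin{lem}\label{lem:A5}
For every soluble subgroup $H\le A_5$, the fixed set $X^H$ is acyclic.
\end{lem}

\begin{proof}
First let $H=1$. Collapsing the four edges of the graph at $0$ shows that $H_1(X)$ is generated by classes $e_{bc}=-e_{cb}$, for distinct $b,c\in\{1,2,3,4\}$, with relations $e_{ab}+e_{bc}+e_{cd}=0$ for $abcd$ even. Any pair $bc$ is the middle of an even permutation $abcd$. Then $acdb$ and $cabd$ are also even, and
\[
e_{bc}=(e_{ab}+e_{bc}+e_{cd})-(e_{ac}+e_{cd}+e_{db})-(e_{ca}+e_{ab}+e_{bd})=0.
\]
Thus $H_1(X)=0$. As $X$ is connected and $\chi(X)=5-10+6=1$, the free abelian group $H_2(X)$ is zero too.

For $H\ne1$ we show by induction on $|H|$ that $X^H$ is an arc or a point. It is the subcomplex spanned by the barycentres of the $H$-invariant vertices, edges and pentagons. Up to conjugacy there are three subgroups of prime order, generated by the following elements.
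\begin{itemize}
\item The element $(01234)$ fixes only the centre of the pentagon $01234$.
\item The element $(012)$ fixes only the closed edge $34$.
\item The element $(14)(23)$ fixes only the arc through the barycentres of the cells $23$, $01234$, $0$, $02143$, $14$, in this order.
\end{itemize}
Any other soluble $H\neq1$ has a normal subgroup $1\ne N\ne H$. Then $H$ acts simplicially on the arc or point $X^N$, and fixes either all of it or just its midpoint.
\end{proof}

\begin{cor}\label{cor:A5}
If $\F$ is the family of soluble subgroups of $\G=(A_5)^k$, then $\cld_\F(\G)=2k$.
\end{cor}

\begin{proof}
The product $X^k$ is a $2k$-dimensional $\G$-CW complex with isotropy in $\F$. If $H\in\F$ has projections $H_1,\dots,H_k$, then its fixed set $X^{H_1}\times\dots\times X^{H_k}$ is acyclic by Lemma \ref{lem:A5}. So the cellular chains of the fixed sets form a free resolution $\ul C_*$ of $\ul\Z$ of length $2k$.

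Let $\ul M\subseteq\ul\Z$ be the submodule with value $\Z$ at $\G/1$ and $0$ at all other orbits. The top cells of $X^k$ form one free orbit, and no other cell is free. Hence $\Hom(\ul C_*,\ul M)$ is $\Z$ in degree $2k$ and zero elsewhere, and $H^{2k}_\F(\G;\ul M)\cong\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The families in Lemma \ref{lem:C6} and Corollary \ref{cor:A5} contain the Sylow subgroups. Apply Proposition \ref{prop:glue} with $\G=C_6$ and $A=\Z$ for (a), and with $\G=(A_5)^{2n}$ and $A=\Z^{3n}$ for (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $A$ be free abelian of rank $a$. If $b=\infty$ or $b=2k$, apply Proposition \ref{prop:glue} with $\G=C_6$ or $\G=(A_5)^k$ respectively.

If $b=2k+1$, take $\G$ and $\F$ as in Corollary \ref{cor:A5}. In the proof of Proposition \ref{prop:glue}, enlarge the vertex group $\G'$ to $\G\times\Z$ and let the retraction kill the new factor. As before $\FG\cap\G'=\F$, and \eqref{eq:max} holds. The group $\G'$ acts on the line $\R$ by translations with stabiliser $\G$, so $\F\cld(\G')\le1$ by Lemmas \ref{lem:tree} and \ref{lem:coprime}. The proof of Corollary \ref{cor:A5}, applied to $X^k\times\R$, gives $\cld_\F(\G')=2k+1$: the cochain complex is now $\Z\xrightarrow{0}\Z$ in degrees $2k$ and $2k+1$. So \eqref{eq:max} yields the dimensions $a$ and $b$.

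Finally, if $a=1$ then in each case $G$ acts on $T$ with finite quotient, trivial edge stabilisers, and trivial or infinite cyclic vertex stabilisers. It is therefore free of finite rank.
\end{proof}

\begin{rem}
The only further pair which occurs is $(0,0)$. Indeed, Lemma \ref{lem:tree}(i) gives $\cld(G)\le\cld([\GG:\G])$, so a $\G$-group of Inassaridze dimension zero is trivial.
\end{rem}

\section{Inassaridze dimension one}\label{sec:SS}

In this section only, we use two deep classical results. A group of cohomological dimension at most one is free \cite{Sta,Swa}, and a group with a free subgroup of finite index acts without inversion on a tree with finite stabilisers \cite{KPS,Cohen,Scott}. The outline of the proof below is that of \cite{GLMP}, and the invariant spanning tree goes back to \cite{GMP,KS}. The saving is a trace computation, which replaces the modular representation theory of \cite[Lemma 4.7]{GLMP} and the appeal to \cite[Theorem 1.6]{GMP}.

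\begin{proof}[Proof of Theorem \ref{thm:SS}]
Put $K=\GG$ and $\Delta=K/\G$. For $P\le\G$ we have $\Delta\cong(G\rtimes P)/P$ as a $(G\rtimes P)$-set.

If $G$ is free on a basis permuted by $P$, then $G\rtimes P$ acts without inversion on the Cayley tree, whose vertex set is $\Delta$. So $\cld([G\rtimes P:P])\le1$ by Lemma \ref{lem:tree}(ii). The inclusion
\[
\Hom_K(\Z(\Delta^{\bullet+1}),M)\subseteq\Hom_{G\rtimes P}(\Z(\Delta^{\bullet+1}),M)
\]
followed by the transfer $f\mapsto\sum_{\gamma\in\G/P}\gamma f\gamma^{-1}$ is multiplication by $[\G:P]$. Hence this index annihilates $\FG H^i(K;M)$ for $i\ge2$. If that is so for every Sylow subgroup $P$, then these groups vanish.

Conversely, suppose $\cld([K:\G])\le1$. By Lemma \ref{lem:tree}(i) we may assume that $\G=P$ is a $p$-group, and we have $\cld(G)\le1$. So $G$ is free, and every finite subgroup $Q\le K$ is a $p$-group. We claim that $Q\in\FG$. Otherwise $\FG\cap Q$ is generated by a finite $Q$-set $S$ without fixed points, and all orbits in $S$ and $S^2$ have size divisible by $p$. Let $N\subseteq\Z(S^2)$ be the image of the boundary map $\partial$ from $\Z(S^3)$. By exactness $N$ has rank $|S|^2-|S|+1\equiv1\pmod p$. By Lemma \ref{lem:tree}(i) the $2$-cocycle $\partial\colon\Z(S^3)\to N$ is a coboundary, which means that there is a $Q$-equivariant projection of $\Z(S^2)$ onto $N$. The diagonal entries of its matrix are constant on orbits, so its trace is divisible by $p$. But this trace is the rank of $N$, a contradiction.

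Now let $K$ act without inversion on a tree $T$ with finite stabilisers. Then $G$ acts freely and the finite group $\G$ fixes a vertex $v_0$. So $\G$ acts without inversion on $Y=T/G$, fixing the image $y_0$ of $v_0$, and $\pi_1(Y,y_0)\cong G$ as $\G$-groups. If $v$ lifts a vertex $y$ of $Y$, then $K_v$ projects isomorphically onto $\G_y$. By the claim $K_v$ is $G$-conjugate into $\G$, so we can choose $v$ with $K_v=\G_y$. The geodesic from $v$ to $v_0$ then projects to a $\G_y$-fixed path from $y$ to $y_0$.

By Zorn's lemma there is a maximal $\G$-invariant subtree $Y_0\subseteq Y$ containing $y_0$. Suppose it misses a vertex, and choose a missing vertex $y$ with $|\G_y|$ maximal. The path above contains an edge $e$ from a vertex $y'\notin Y_0$ to $Y_0$. Since $\G_y\le\G_e\le\G_{y'}$, maximality forces $\G_e=\G_{y'}$. Thus adding the orbit of $e$ to $Y_0$ gives a larger invariant tree, which is impossible. So $Y_0$ is a spanning tree. The edges outside it, oriented $\G$-invariantly, give a basis of $G$ permuted by $\G$.
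\end{proof}

\end{document}
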